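\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rk}{Remark}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\Sph{{\mathbb S}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\q{\mathfrak{q}}
\newcommand\s{\mathfrak{s}}
\newcommand\p{\mathfrak{p}}
\newcommand\n{\mathfrak{n}}
\newcommand\f{\mathfrak{f}}
\newcommand\e{\mathfrak{e}}
\newcommand\z{\mathfrak{z}}
\newcommand\w{\mathfrak{w}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fr{\mathfrak{r}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fv{\mathfrak{v}}
\newcommand\op[1]{\operatorname{#1}}
\newcommand\ad{\op{ad}}
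\newcommand\Ad{\op{Ad}}

\begin{document}

\title[Compact homogeneous almost complex manifolds]{Compact homogeneous almost complex manifolds\\ of any dimension with arbitrary isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact homogeneous almost complex manifold is a pseudoholomorphic bundle over a compact homogeneous complex manifold, with fibre homogeneous under a compact group. The simple factors of its automorphism group are compact, complex or locally isomorphic to $SL(n,\HH)$. If the Nijenhuis tensor is non-degenerate, the connected automorphism group is a compact group times such quaternionic factors, and these first occur in dimension 14. If the structure is tamed by a symplectic form, the manifold is the product of a complex torus and a flag manifold.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,J)$ be a compact connected almost complex manifold. Its automorphism group is a Lie group \cite{BKW}, and we call $M$ \emph{homogeneous} if the identity component $\op{Aut}^0(M,J)$ is transitive.

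Two classes of such manifolds are classical. The first consists of the integrable ones. Here the automorphism group is complex \cite{BM}, and $M$ fibres over a flag manifold with complex parallelizable fibre. This is the theorem of Tits and Borel--Remmert \cite{Ti,BR}, which extends the work of Wang \cite{Wa}. The second class consists of the homogeneous spaces of compact groups. Here the isotropy representation is completely reducible, and the invariant structures are found by Schur's lemma, see \cite{WG} and, for the integrable case, \cite{NW}.

Outside these classes neither complex analysis nor complete reducibility is available. In dimension 6, Alekseevsky, Kruglikov and Winther \cite{AKW} classified the homogeneous structures with semi-simple isotropy, and the non-degenerate structures with at least 9 symmetries were determined in \cite{Kr,KW}. Here we keep compactness of $M$ and drop all assumptions on the dimension, the group and the isotropy. It turns out that the two classical classes are the only building blocks.

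\begin{theorem}\label{Thm1}
Every compact homogeneous almost complex manifold admits $\op{Aut}^0(M,J)$-equivariant pseudoholomorphic fibrations
$$
M\longrightarrow B\longrightarrow D
$$
with connected fibres, such that:
\begin{enumerate}
\item[(I)] $D$ is a complex flag manifold;
\item[(II)] $B$ is a complex manifold, and the fibre of $B\to D$ is the quotient of a complex Lie group by a lattice;
\item[(III)] the fibre $M_0$ of $M\to B$ is homogeneous under a compact group of automorphisms of $(M_0,J)$.
\end{enumerate}
\end{theorem}

\begin{rk}
In particular, the Nijenhuis tensor $N_J$ takes values in the tangent spaces of the fibres $M_0$. For an example with both ingredients, take the nearly K\"ahler manifold $M_0=SU(2)^3/SU(2)_{\rm diag}$, a cocompact lattice $\Gamma\subset SL(2,\C)$, and a homomorphism of $\Gamma$ to the third factor $SU(2)$. The flat bundle $SL(2,\C)\times_\Gamma M_0$ is homogeneous under $SL(2,\C)\times SU(2)^2$.
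\end{rk}

The proof rests on the following substitute for the Bochner--Montgomery theorem.

\begin{theorem}\label{Thm2}
For a compact homogeneous almost complex manifold, each simple factor of a Levi subalgebra of $\mathfrak{aut}(M,J)$ is compact, complex, or isomorphic to $\mathfrak{sl}(n,\HH)$, $n\ge2$. A factor of the last type is an ideal, and its orbits are covered by $\HH^n\setminus0$.
\end{theorem}

As in \cite{AKW}, we call $N_J$ \emph{non-degenerate} if $N_J(\Lambda^2TM)=TM$. We say that it has \emph{trivial kernel} if $N_J(X,\cdot)\ne0$ for all $X\ne0$.

\begin{theorem}\label{Thm3}
Let $(M,J)$ be compact and homogeneous, and let $N_J$ be non-degenerate or have trivial kernel. Then $\op{Aut}^0(M,J)$ is an almost direct product of a compact group $K$ and $k\ge0$ factors covered by $SL(n_j,\HH)$. It contains a transitive compact subgroup, and
$$
M=\Bigl(K\times\prod_{j=1}^k(\HH^{n_j}\setminus0)\Bigr)\Big/L
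$$
for a closed subgroup $L\subset K\times(\HH^*)^k$.

If $k>0$, then $\chi(M)=0$ and $\dim M\ge10$, and for non-degenerate $N_J$ we have $\dim M\ge14$. Both bounds are attained.
\end{theorem}

Borel and Remmert \cite{BR} proved that a compact homogeneous complex manifold carrying a K\"ahler metric is the product of a torus and a flag manifold. Integrability is not needed for this.

\begin{theorem}\label{Thm4}
Let $(M,J)$ be compact and homogeneous, and let $J$ be tamed by a symplectic form, not assumed invariant. Then $J$ is integrable and $M$ is the product of a complex torus and a flag manifold.
\end{theorem}

In the last section we specialize to dimension 6 and remove the isotropy assumption from the list of compact manifolds in \cite{AKW}.

The normalizer fibration used below is an idea of \cite{Ti,BR}. Lemma \ref{L1} is a form of the Borel density theorem, compare \cite{Wi}. The algebras $\mathfrak{sl}(n,\HH)$ and $\mathfrak{so}(2k+1,1)$ met in Section \ref{S3} are also the non-compact real forms in Wolf's list of real groups transitive on complex flag manifolds \cite{Wo}, which concerns the integrable case.

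\section{Algebraic data of a compact homogeneous structure}\label{S2}

Let $G$ be the universal cover of $\op{Aut}^0(M,J)$ and $H$ the stabilizer of a point $o$. Then $\h$ contains no non-zero ideal of $\g$. Put $\m=\g/\h$ and define
$$
\kappa:\g_\C\to\m,\quad \kappa(X+iY)=X+JY,\qquad \q=\ker\kappa .
$$
The complex subspace $\q$ is $\Ad H$-invariant, $\q\cap\g=\h$ and $\q+\bar\q=\g_\C$. For $Z_1,Z_2\in\q$ we have, with a sign depending only on conventions,
\begin{equation}\label{N}
\kappa[Z_1,Z_2]=\pm N_J(\op{Re}Z_1,\op{Re}Z_2).
\end{equation}
So $J$ is integrable iff $\q$ is a subalgebra. Let $\hat\q$ be the subalgebra generated by $\q$ and let $\hat\h=\hat\q\cap\g$. Then $\hat\q=\q+\hat\h$.

The proof of Theorem \ref{Thm1} has three steps.

\smallskip
1. Compactness forces $\q$ to be invariant under a large triangular group. This determines the non-compact simple factors of $\g$.

2. After passing to the fibre over a flag manifold, $\hat\h$ becomes a reductive ideal which centralizes the nilradical.

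3. We enlarge this ideal to one with closed almost complex orbits. These are the fibres $M_0$.

\subsection{Triangular symmetries}

We use two results of Vinberg \cite{Vi}. The maximal connected triangular subgroups of a real algebraic group are conjugate and cocompact. A connected triangular group has a fixed point in every non-empty compact invariant subset of a real projective space.

Let $\mathcal A$ and $\mathcal B$ be the real Zariski closures of $\Ad G$ and $\Ad H$ in $GL(\g)$. Let $\fu$ be the Lie algebra of the unipotent radical of $\mathcal A$. It consists of derivations and contains $\ad\op{nil}(\g)$, where $\op{nil}(\g)$ is the nilradical. The next two lemmas hold for any connected, transitive and almost effective group of automorphisms.

\begin{lem}\label{L1}
The group $\mathcal B$ contains a maximal connected triangular subgroup $T$ of $\mathcal A$. One can choose $T$ and a Levi subalgebra of $\g$, with Iwasawa subalgebra $\fa+\n$, so that $\op{Lie}T\supset\fu+\ad(\fa+\n)$.
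\end{lem}

\begin{proof}
By Chevalley's theorems, $\mathcal B$ is the stabilizer of a point $x$ in the projectivization of a rational $\mathcal A$-module, and $\op{Lie}\mathcal A$ and $\ad\g$ have the same derived algebra. Consider the quotient of $\mathcal A$ by the Zariski closure of $[\mathcal A,\mathcal A]\mathcal B$. The image of $G$ in it is Zariski dense, and it is compact because $G/H$ is. Compact linear groups are algebraic, so $\op{Lie}\mathcal A=\ad\g+\op{Lie}\mathcal B$.

Thus the compact orbit $\Ad(G)x$ is open in $\mathcal A^0x$, and the two coincide. Take any Levi and Iwasawa subalgebras, and a maximal connected triangular subgroup whose Lie algebra contains the triangular algebra $\fu+\ad(\fa+\n)$. It fixes a point of $\Ad(G)x$. Conjugating all the data by an element of $G$, we move this point to $x$.
\end{proof}

We fix these choices. Then \emph{every $\Ad H$-invariant subspace of $\g_\C$, in particular $\q$, is invariant under $\fu+\ad(\fa+\n)$}. Let $\fr$ be the radical of $\g$ and put $\fv=[\g,\fr]$, a nilpotent ideal.

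\begin{lem}\label{L2}\
\begin{enumerate}
\item[(a)] We have $\fu\g=\fv$, $[\fv,\q]\subset\q$ and $[\fv,\h]\subset\h$. The image of $\fv$ in $\m$ is $J$-invariant and lies in the kernel of $N_J$.
\item[(b)] A semi-simple subalgebra of $\h+\fv$ lies in $\h$. A complex semi-simple subalgebra of $\hat\q+\fv_\C$ lies in $\hat\q$.
\item[(c)] A simple Levi factor $\s$ with $[\s,\fv]\subset\h$ is an ideal of $\g$. No simple Levi factor lies in $\h+\fv$.
\item[(d)] Let $\fb\supset\q$ be a complex subalgebra of $\g_\C$. Let $\Delta$ be a space of derivations of $\g_\C$ preserving $\q$, with $\ad(\Delta\fb)\subset\Delta$. Then $\Delta\hat\q\subset\q$. In particular, $\fu\hat\q\subset\q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The algebra $\fu$ lies in the algebraic hull of $\ad\fr$, so $\fu\g\subset\fv$. The module $\g/\fu\g$ is completely reducible, so it is a reductive Lie algebra and $\fv\subset\fu\g$. Since $\ad\fv\subset\fu$ and $\fu$ preserves $\q$, the two inclusions follow, and $\fu\m$ is $J$-invariant. Hence each $X\in\fv$ is the real part of an element of $\q\cap\fv_\C$, and $N_J(X,\cdot)=0$ by \eqref{N}.

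(b) Let $\fl\subset\h+\fv$ be semi-simple. A Levi subalgebra of $\h\cap(\fl+\fv)$ is also one of $\fl+\fv$. By Malcev's theorem it is conjugate to $\fl$ under $\exp\ad\fv$, and this group preserves $\h$. The same argument applies to $\hat\q$.

(c) We have $\g=\s\oplus\z_\g(\s)\oplus[\s,\fv]$, where $\z_\g(\s)$ is the centralizer. So the subalgebra generated by $[\s,\fv]$ is an ideal of $\g$. If it lies in $\h$ it vanishes, and $\s$ is an ideal. If $\s\subset\h+\fv$, then $\s\subset\h$ by (b) and $[\s,\fv]\subset\h$ by (a). Then $\s$ is an ideal inside $\h$, which is impossible.

(d) For $d\in\Delta$ we have $d[Z_1,Z_2]=\ad(dZ_1)Z_2-\ad(dZ_2)Z_1$. Hence $\{Z\in\fb:\Delta Z\subset\q\}$ is a subalgebra containing $\q$. For the last claim take $\fb=\g_\C$ and $\Delta=\fu_\C$.
\end{proof}

\section{Simple factors of the automorphism algebra}\label{S3}

Fix a non-compact simple Levi factor $\s$ and let $\pi:\g\to\s$ be the projection homomorphism. In this section $\fa+\n$ denotes the Iwasawa subalgebra of $\s$. Let $\s^\alpha$ be the restricted root spaces and $\delta$ the highest restricted root. Put
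$$
\q_\s=\s_\C\cap(\q+\fv_\C),\qquad \h_\s=\q_\s\cap\s,\qquad W=\q_\s\cap\s_\C^{-\delta}.
$$
By Lemma \ref{L2}(a), $\h_\s=\s\cap(\h+\fv)$. This is a subalgebra normalizing $\q_\s$, and it is proper by Lemma \ref{L2}(c). Both $\q_\s$ and $\h_\s$ are invariant under $\fa+\n$. Recall that $\s^{-\delta}$ generates $\s$ as an $\n$-module.

\begin{lem}\label{L3}
We have $\s_\C^{-\delta}=W\oplus\bar W$.
\end{lem}

\begin{proof}
The space $\q$ is the sum of its $\fa$-weight spaces, and those of non-zero weight lie in $\s_\C+\fv_\C$. So $\q+\bar\q=\g_\C$ gives $W+\bar W=\s_\C^{-\delta}$. If $W\cap\bar W\neq0$, there is a non-zero $X\in\h_\s\cap\s^{-\delta}$. By $\mathfrak{sl}_2$-theory $\s^{-\delta}=[[\s^\delta,X],X]\subset\h_\s$, whence $\h_\s=\s$, a contradiction.
\end{proof}

Thus $\delta$ has even multiplicity. By the table of restricted roots \cite[Chapter X]{He}, this leaves four possibilities:
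\begin{itemize}
\item $\s$ complex, of multiplicity 2;
\item $\s=\mathfrak{sl}(n,\HH)$, $n\ge2$, of multiplicity 4;
\item $\s=\mathfrak{so}(2k+1,1)$, $k\ge3$, of multiplicity $2k$;
\item $\s=\e_{6(-26)}$, of multiplicity 8.
\end{itemize}

\subsection{Complex factors}

Here $\s_\C=\s'\oplus\s''$ is a sum of two conjugate simple ideals. We denote the projections to them by primes. Let $\ft$ be the Cartan subalgebra of $\s$ centralizing $\fa$.

\begin{prop}\label{P1}
After possibly interchanging $\s'$ and $\s''$, we have $\q_\s=\h_\s'\oplus\s''$. This subalgebra is normalized by $\ft$, and
$$
\pi(\hat\q)\subset\q_\s+\ft_\C,\qquad \n''\subset[\n'',\g_\C]\subset\q .
$$
\end{prop}

\begin{proof}
The line $W$ is spanned by $ae'+be''$, where $e',e''$ are lowest root vectors. Suppose $ab\ne0$. Applying $\n'$ and $\n''$, we find both coroots of $\delta$ in $\q_\s$. Their span is conjugation invariant, so it lies in $(\h_\s)_\C$ and must preserve $W$, which it does not. So we may take $W=\C e''$. Then $\s''\subset\q_\s$ and $\q_\s=\h'_\s\oplus\s''$. Since $\fa'$ spans $\ft'$ over $\C$, the algebra $\ft$ normalizes $\q_\s$. The weight decomposition of $\q$ shows that $\pi(\q)$ lies in the subalgebra $\q_\s+\ft_\C$, and hence so does $\pi(\hat\q)$.

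Let $\fv^j$ be the lower central series of $\fv^1=\fv_\C$. We claim that $[\n'',\s'']\subset\q+\fv^j$ for all $j$. This holds for $j=1$; assume it for $j$. Given $Y\in\n''\subset[\n'',\s'']$ and $Z\in\s''$, choose $y\in\fv^j$ and $v\in\fv_\C$ with $Y+y,\ Z+v\in\q$. Both $[Y,Z+v]$ and $[Y+y,v]$ lie in $\q$. Therefore
$$
[Y,Z]\equiv-[Y,v]\equiv[y,v]\pmod\q ,
$$
which proves the claim for $j+1$. As $\fv$ is nilpotent, $\n''\subset[\n'',\s'']\subset\q$. Finally, $[\n'',\g_\C]\subset[\n'',\s'']+[\n'',\fv_\C]\subset\q$ by Lemma \ref{L2}(a).
\end{proof}

\subsection{Real factors}

The next lemma is where we use that $G$ covers the full connected automorphism group.

\begin{lem}\label{L4}
Let $\q_0\subset\q\cap\s_\C$ be a complex subspace normalized by $\pi(\q)$, with $\q_0+\bar\q_0=\s_\C$. Then $N_J(\s,\cdot)=0$ and $\s$ is complex.
\end{lem}

\begin{proof}
For $Y\in\q_0$ and $Z\in\q$ we have $[Y,Z]\in[Y,\pi Z]+[Y,\fv_\C]\subset\q$. Every element of $\s$ is the real part of an element of $\q_0$. By \eqref{N} and Lemma \ref{L2}(a), the ideal $\s+\fv$ lies in the kernel of $N_J$ at $o$, and hence at every point.

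View $\g$ as an algebra of vector fields. The identity $N_J(X,\cdot)=L_{JX}J-JL_XJ$ shows that $\s\subset\g\cap J\g$. This intersection is an ideal and a complex Lie algebra, because $[X,JY]=J[X,Y]$ for $X\in\g$. Its simple quotient $\s$ is therefore complex.
\end{proof}

\begin{prop}\label{P2}
If $\s$ is not complex, then $\s\simeq\mathfrak{sl}(n,\HH)$ is an ideal of $\g$ contained in $\hat\h$. For a suitable choice of the isomorphism, $\fa+\n$ is upper triangular and $\h\cap\s$ is the annihilator $\h_1$ of the vector $e_1\in\HH^n$.
\end{prop}

\begin{proof}
Let $2k\ge4$ be the multiplicity of $\delta$. The spaces $\s^{\pm\delta}$ generate a subalgebra $\mathfrak{so}(2k+1,1)$. We identify them with Euclidean $\R^{2k}$ in such a way that, for $x\in\s^\delta$ and $y\in\s^{-\delta}$, the element $[x,y]\in\mathfrak{co}(2k)$ acts on $\s^{-\delta}$ as
$$
\langle x,y\rangle\,\mathrm{id}+x\wedge y,\qquad (x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x .
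$$
These elements lie in $\q_\s$ for all $x\in\C^{2k}$ and $y\in W$.

The subspace $W$ is isotropic. Indeed, let $\langle w,w\rangle\ne0$ for some $w\in W$. Then $\mathrm{id}\in\q_\s$, so the real element $i\,\bar w\wedge w$ lies in $\h_\s$ and preserves $W$. Applying it to $w$ gives $\bar w\in W$, contrary to Lemma \ref{L3}.

Taking $x\in\bar W$ we now obtain $\mathfrak{sl}(W)\subset[\s_\C^\delta,W]\subset\q_\s$. So its real form $\mathfrak{su}(W)\simeq\mathfrak{su}(k)$ lies in $\h_\s$, and by Lemma \ref{L2}(b) it lies in $\h$. Let $w\in W$ and choose $v\in\fv_\C$ with $w+v\in\q$. For $X\in\mathfrak{su}(W)$ we have $[X,w]=[X,w+v]-[X,v]\in\q$. Hence $W\subset\q$. The $\n$-module $\q_0$ generated by $W$ therefore satisfies
$$
\mathfrak{su}(W)\subset\q_0\subset\q,\qquad \q_0+\bar\q_0=\s_\C,\qquad \q_\s=\q_0+(\h_\s)_\C ,
$$
where the last equality follows from the previous one. By Lemma \ref{L4},
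\begin{equation}\label{not}
\pi(\q)\ \text{ does not normalize }\ \q_0 .
\end{equation}

{\bf Case 1:} $\s=\e_{6(-26)}$. The restricted root system is $A_2$, and $\delta=\alpha+\beta$. By $\mathfrak{sl}_2$-theory, $|[x,y]|=c|x||y|$ with a constant $c>0$ for root vectors whose roots add up to a root. Since $\h_\s\cap\s^{-\delta}=0$, we may assume $\h_\s\cap\s^{-\beta}=0$, so that $\dim(\q_\s\cap\s_\C^{-\beta})\le4$. Then every non-zero $x\in\s^\alpha$ maps $W$ onto this intersection. For an orthonormal basis $x_0,\dots,x_7$ of $\s^\alpha$, the operators $(\ad x_0)^{-1}\ad x_j$, $j\ge1$, are seven anticommuting complex structures preserving $W$. The corresponding Clifford algebra has no complex module of dimension 4. This case is impossible.

\smallskip
{\bf Case 2:} $\s=\mathfrak{so}(2k+1,1)$, $k\ge3$. Let $e_+$ be a null vector killed by $\n$. Let $\fb\subset\s_\C$ be the stabilizer of the maximal isotropic subspace $W\oplus\C e_+$. Its components of weights $-\delta,0,\delta$ are
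$$
W,\qquad \Lambda^2W\oplus\mathfrak{gl}(W)\oplus\C\,\mathrm{id},\qquad \n_\C .
$$
We have $\q_0\subset[\fb,\fb]$. The space $[\n_\C,W]$ has codimension one in the middle component, and $[\n_\C,\mathfrak{sl}(W)]=\n_\C$. So $\q_0=[\fb,\fb]$.

The graded subalgebra $\h_\s$ has no component of weight $-\delta$, and its component of weight zero preserves $W$. Hence $\q_\s\subset\fb$. For $Z\in\q$ this gives $[\mathfrak{su}(W),\pi Z]\subset\q_\s\subset\fb$. But $\s_\C/\fb\simeq\Lambda^2W^*\oplus W^*$ has no non-zero $\mathfrak{su}(W)$-invariants when $k\ge3$. So $\pi(\q)\subset\fb$, contrary to \eqref{not}.

\smallskip
{\bf Case 3:} $\s=\mathfrak{sl}(n,\HH)$. Take $\fa+\n$ upper triangular, so that $\s^{-\delta}=\HH E_{n1}$. The isotropic subspace $W$ corresponds to an orthogonal complex structure on $\HH$, that is, to left or right multiplication by a unit imaginary quaternion $u$. Minus the conjugate transposition in the antidiagonal is an automorphism of $\s$ which preserves $\fa+\n$ and interchanges the two options. So we may assume that
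$$
W=\{(y\otimes1+yu\otimes i)E_{n1}:y\in\HH\},
$$
which is a left ideal of $\HH\otimes\C$. Right multiplication by $u$ identifies $\HH^n$ with $\C^{2n}$ and $\s_\C$ with $\mathfrak{sl}(2n,\C)$. Both $W$ and $\n$ annihilate $e_1$, and hence so does $\q_0$.

The space $\q_0$ contains the lower right block $\mathfrak{sl}(n-1,\HH)$. For $n=2$ this block is $\mathfrak{su}(W)$. For $n\ge3$ its lowest root space is contained in $[W,\HH E_{12}]=(\HH\otimes\C)E_{n2}$. Applying $\n$ once more we get $\h_1\subset\q_0$. Since $\dim\s/\h_1=4n$ and $\q_0+\bar\q_0=\s_\C$, the codimension of $\q_0$ is at most $2n$. So $\q_0$ is the whole annihilator of $e_1$ in $\s_\C$.

Let $\fb$ be the stabilizer of the line $\C e_1$. It normalizes $\q_0$, so $\pi(\q)\not\subset\fb$ by \eqref{not}. The $\q_0$-module $\s_\C/\fb$ is irreducible. Thus the subalgebra $\pi(\hat\q)$ has codimension at most one in $\mathfrak{sl}(2n,\C)$, and so it equals $\s_\C$. It normalizes the non-zero space $\s_\C\cap(\hat\q+\fv_\C)$, whence $\s_\C\subset\hat\q+\fv_\C$. Parts (b), (d), (c) of Lemma \ref{L2} give in turn that $\s\subset\hat\h$, that $[\fv,\s]\subset\h$, and that $\s$ is an ideal.

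It remains to prove that $\h_\s=\h_1$. Let $\p_1\subset\s$ be the stabilizer of $e_1\HH$, so that $\p_1/\h_1=\HH$. The $\h_1$-module $\s/\p_1$ is irreducible, and the graded subalgebra $\h_\s$ meets $\s^{-\delta}$ trivially. Hence $\h_\s\subset\p_1$. Since $\q_0\subset\q_\s$, the Lie subalgebra $\h_\s/\h_1$ of $\HH$ is stable under right multiplication by $u$. So it is $0$, $\R+\R u$ or $\HH$. The last option does not preserve $W$. In the second, $\q_\s=\fb$, and $\h_\s$ has no non-zero invariants in $\s_\C/\fb$: the $\h_1$-invariants form a line, on which $uE_{11}$ acts by $-2i$. As in Case 2, this would give $\pi(\q)\subset\fb$. So $\h_\s=\h_1$.
\end{proof}

Proposition \ref{P2} proves Theorem \ref{Thm2}. We call its factors \emph{quaternionic}. Note that the normalizer of $\h_1$ in $SL(n,\HH)$ is the stabilizer of $e_1\HH$. It acts on $\p_1/\h_1=\HH$ by conjugations, and the image of $\fa$ there is $\R$. Thus for a quaternionic factor
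\begin{equation}\label{quat}
\n\subset\h,\quad\text{and the image of $\fa$ in $\m$ is non-zero and fixed by }H .
\end{equation}

\section{Proof of the fibration theorem}\label{S4}

\subsection{The flag manifold}

Consider all $\Ad H$-invariant complex subspaces of $\g_\C$ that are normalized by $\q$. One of them is $\hat\q$. Let $\hat\p\supset\hat\q$ be the intersection of their normalizers in $\g_\C$, and let $\p=\hat\p\cap\g$. By Lemma \ref{L1}, $\fa+\n\subset\p$.

Finitely many of these subspaces suffice to cut out $\hat\p$. They give a point, fixed by $H$, in a product of Grassmannians. Its $G$-orbit $D$ is compact, and it is open in the orbit of the complexified group because $\g+\hat\p=\g_\C$. So the two orbits coincide. By Borel's fixed point theorem $\hat\p$ is parabolic, in particular it contains $\fr_\C$, and $D=G/Q$ is a flag manifold. As $D$ is simply connected, $Q$ is the connected subgroup with Lie algebra $\p$. The map $M\to D$ is pseudoholomorphic since $\q\subset\hat\p$. Denote its fibre by $\Phi=Q/H$.

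The algebra $\p$ is the sum of $\fr$ and its intersections with the simple Levi factors. It contains all quaternionic factors. For a complex factor $\s$ we have $\s''\subset\hat\p$, so $\p\cap\s$ is a parabolic subalgebra of $\s$ whose nilradical lies in $\n$. Let $\n_P$ be the sum of these nilradicals, and put
$$
\w=\fv+\n_P .
$$
This is a nilpotent ideal of $\p$, the quotient $\p/\w$ is reductive, and $[\w,\q]\subset\q$. The image of $\w$ in $\m$ is $J$-invariant, by Lemma \ref{L2}(a) and because $\n_P''\subset\q$.

\begin{lem}\label{L5}
We have $(\fu+\ad\n_P)\,\hat\h\subset\h\cap\w$. The algebra $\p$ normalizes $\q\cap\w_\C$, and so $\h\cap\w$ is an ideal of $\p$.
\end{lem}

\begin{proof}
The space $\w'=\fv_\C+\n_P'$ is an ideal of $\hat\p$. Put $\Delta=\fu_\C+\ad\n'_P$. Then $\Delta\hat\p\subset\w'$ and $\ad\w'\subset\Delta$, so $\Delta\hat\q\subset\q$ by Lemma \ref{L2}(d). Also $[\n_P'',\g_\C]\subset\q$ by Proposition \ref{P1}. This gives the first claim.

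The subspace $\q\cap\w'$ is $\Ad H$-invariant, since $H$ lies in the connected group $Q$. It is normalized by $\q$. By the definition of $\hat\p$ it is normalized by $\p$. Finally, $\q\cap\w_\C=(\q\cap\w')+\n_P''$ and $[\p,\n_P'']\subset\q\cap\w_\C$.
\end{proof}

\subsection{The algebra acting on the fibre}

Let $\f$ be the quotient of $\p$ by its largest ideal contained in $\h$. Let $F$ be the corresponding simply connected group, acting transitively on $\Phi$. When working in $\f$, we keep the notation $\h,\hat\h,\w$ for the images of these subalgebras. By Lemma \ref{L5} and reductivity of $\p/\w$,
\begin{equation}\label{w}
\h\cap\w=0,\qquad [\f,\op{rad}(\f)]\subset\w .
\end{equation}
Thus $\w$ embeds in $\f/\h=T_o\Phi$ as a complex subspace. Put $\rho(Y)=\ad Y|_\w$, and write $JY$ for any representative in $\f$ of $J(Y+\h)$. Lemma \ref{L5} and the inclusion $[\w,\q]\subset\q$ give, respectively,
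\begin{equation}\label{rho}
\rho(Y)J=J\rho(Y),\qquad \rho(JY)=J\rho(Y)\qquad(Y\in\f).
\end{equation}

Let $\f_0$ be the sum of the compact and the quaternionic simple ideals of $\f$. Then $\f=\f_0\oplus\f_1$, where $\f_1$ is the centralizer of $\f_0$. Let $\z\subset\f_1$ be the center of $\op{nil}(\f)$, and put
$$
\e=\f_0\oplus\z .
$$
We denote the corresponding connected subgroups of $F$ by $F_0,F_1,Z$.

\begin{lem}\label{L6}
The ideal $\e$ contains $\hat\h$, the space $\e/\h$ is $J$-invariant, and $[\f_1,\h]=0$.
\end{lem}

\begin{proof}
Let $\fc$ be the centralizer of $\op{nil}(\f)$. Its radical is $\z$, so $\fc=\e\oplus\fl$, where $\fl$ is a sum of complex simple ideals of $\f$.

The unipotent radical of the Zariski closure of $\Ad Q\subset GL(\g)$ has Lie algebra $\fu+\ad\n_P$. It maps onto the unipotent radical of the Zariski closure of $\Ad F$, whose Lie algebra contains $\ad\op{nil}(\f)$. By Lemma \ref{L5} and \eqref{w}, we get $\hat\h\subset\fc$.

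Now $\hat\h$ is an ideal of $\f$, because $\p$ normalizes $\hat\q$. Suppose it contains a simple summand of $\fl$. This summand is the image of a simple Levi factor $\fl_1$ of $\p\cap\s$ for some complex $\s$, and $\fl_1\subset\hat\q$. By Proposition \ref{P1},
$$
\fl_1=[\fl_1,\fl_1]\subset[\q_\s+\ft_\C,\q_\s+\ft_\C]\subset\q_\s .
$$
So $\fl_1\subset\h$ by Lemma \ref{L2}(b). But $\h$ contains no non-zero ideal of $\f$. Hence $\hat\h\subset\e$.

Apply Lemma \ref{L1} to the action of $F$ on $\Phi$. The resulting triangular group preserves $\h$ and commutes with $J$ on $\f/\h$. Its Lie algebra contains $\ad\op{nil}(\f)$ and $\ad\fb$ for an Iwasawa subalgebra $\fb$ of $\fl$. By \eqref{w}, the common kernel of $\ad\op{nil}(\f)$ on $\f/\h$ is $\fc/\h$. Since $\fl\cap\h=0$ and $\fb$ has trivial centralizer in $\fl$, the common kernel of $\ad\fb$ on $\fc/\h$ is $\e/\h$. So $\e/\h$ is $J$-invariant.

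This triangular group also contains a cocompact subgroup $T_1$ of the Zariski closure of $\Ad F_1$. Write $X\in\h$ as $X_0+X_1$ with $X_0\in\f_0$, $X_1\in\z$. For $t\in T_1$ we have
$$
tX_1-X_1=tX-X\in\w\cap\h=0 .
$$
So the $\Ad F$-orbit of $X_1$ is bounded, and $F$ acts on its span $\z_1$ through a relatively compact group. The same is true for the complex subspace $[\f,\z_1]+J[\f,\z_1]$ of $\w$. By \eqref{rho}, both $\rho(Y)$ and $J\rho(Y)$ act on that subspace as semi-simple complex linear operators with imaginary eigenvalues. Hence they vanish there. Complete reducibility of $\z_1$ gives $[\f,\z_1]=0$. So $X_1$ is central and $[\f_1,X]=0$.
\end{proof}

\subsection{Closedness of the orbits}

We need Mostow's theorem \cite{Mo}, see also \cite[Corollary 8.28]{Ra} and \cite{Ge}: \emph{if the Lie algebra of a connected Lie group has no compact simple ideal, then every lattice meets the nilradical in a lattice.} We also use that a lattice in a simply connected nilpotent group meets the center in a cocompact lattice \cite[Chapter II]{Ra}. A Lie algebra is of \emph{compact type} if it is the Lie algebra of a compact group.

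\begin{lem}\label{L7}
The orbit $M_0=(F_0\times Z)\cdot o$ is compact, and $F_1$ is unimodular.
\end{lem}

\begin{proof}
By Lemma \ref{L6}, the normalizer of $\h$ in $\f$ has the form $\n_0\oplus\f_1$ with $\n_0\subset\f_0$. Let $N_0\times F_1$ be the corresponding connected group. It is the identity component of a closed subgroup containing the stabilizer of $o$, so its orbit through $o$ is compact.

For each quaternionic factor, $\n_0$ contains $\h_1$ and the Iwasawa subalgebra, and it projects into $\p_1$. Hence $F_0=CN_0$ for a compact subgroup $C$, and the image of $\n_0$ in $(\n_0\oplus\f_1)/\h$ is of compact type. The subalgebra $\h\cap\f_1$ is central in $\f$, so it vanishes. Thus $(\n_0\oplus\f_1)/\h$ is the sum of two commuting ideals, one of compact type and one isomorphic to $\f_1$. Their intersection is central and so lies in $\z$.

The simply connected group of this algebra is therefore $K'\times\R^a\times F_1$ with $K'$ compact, and the image of $\n_0+\z$ corresponds to $K'\times\R^a\times Z$. The compact orbit of $N_0\times F_1$ is the quotient of this group by a lattice. The projection of the lattice to $\R^a\times F_1$ is again a lattice, so $F_1$ is unimodular. Since $\f_1$ has no compact simple ideal, the projected lattice meets $\R^a\times Z$ cocompactly. So $(N_0\times Z)\cdot o$ is compact, and hence so is $M_0=C\cdot(N_0\times Z)\cdot o$.
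\end{proof}

\begin{lem}\label{L8}
Let a connected group $G'$ with reductive Lie algebra act transitively by automorphisms on a compact almost complex manifold, with data $H',\h',\q'$ as in Section \ref{S2}. Let $\fa+\n$ be an Iwasawa subalgebra of $[\g',\g']$. Suppose that $\n\subset\h'$, that $\ad\fa$ preserves $\q'$, and that $H'$ fixes the image of $\fa$ in $\g'/\h'$. Then some compact group of automorphisms is transitive.
\end{lem}

\begin{proof}
Write $G'=K'AN$, where $K'$ is connected with Lie algebra of compact type. The group $A$ normalizes $H'$. So it acts on $G'/H'$ by right translations, which commute with $G'$ and preserve $J$. Since $N\subset H'$, the group $K'\times A$ is transitive. It is the product of a compact semi-simple group and a central subgroup. The centralizer of a transitive Lie group of diffeomorphisms of a compact manifold is a compact Lie group, being the normalizer of a stabilizer modulo that stabilizer. Hence the central subgroup has compact closure in the automorphism group.
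\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

Let $\tilde\e\subset\p$ be the preimage of $\e$, and let $E$ be the corresponding connected normal subgroup of $Q$. By Lemma \ref{L7} the subgroup $EH$ is closed. Put $B=G/EH$.

By Lemma \ref{L6}, $\q+\tilde\e_\C=\hat\q+\tilde\e_\C$, and this space meets $\g$ in $\tilde\e$. It is a subalgebra normalized by $Q$, because $\p$ normalizes both summands on the right. So it defines an integrable invariant complex structure on $B$, and both maps $M\to B\to D$ are pseudoholomorphic. The complex structure on $\p/\tilde\e$ commutes with $\ad\p$. Hence $\p/\tilde\e=\f_1/\z$ is a complex Lie algebra, and $Q/EH$ is the quotient of a complex Lie group by a lattice.

The fibre of $M\to B$ is $M_0$. By \eqref{quat}, Lemma \ref{L8} applies to the action of $F_0\times Z$ on it. This gives (III) and completes the proof of Theorem \ref{Thm1}.

\medskip
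For the applications we record a condition under which $M$ itself has a transitive compact group.

\begin{prop}\label{P3}
If $\f_1$ is Abelian, then $\g$ is reductive and a compact group of automorphisms is transitive on $M$.
\end{prop}

\begin{proof}
We work in $\g$. The radical of $\f$ is central, so $[\p,\fr]\subset\h$, and $Q$ acts trivially on the complex vector space $\fv/(\h\cap\fv)$. For $v\in\fv$ the function $g\mapsto\Ad(g^{-1})v\bmod\h\cap\fv$ therefore descends to $D$. It is holomorphic, because $\ad\fv$ commutes with $J$ on $\m$. So it is constant. Thus the ideal $[\g,\fv]$ lies in $\h$ and vanishes. The Levi subalgebra then acts trivially on $\fr$. Hence $\fv=[\fr,\fr]\subset\h$, and $\fv=0$.

For a complex factor $\s$, the ideal $\p\cap\s$ of $\p$ maps into $\f_1$, so $[\p,\p\cap\s]\subset\h$. Therefore $\n\cap\s\subset\h$, and $H\subset Q$ fixes the image of $\fa\cap\s$ in $\m$. Together with \eqref{quat}, these are the hypotheses of Lemma \ref{L8} for $G$.
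\end{proof}

\section{Automorphism groups of non-degenerate structures}\label{S5}

\subsection{Proof of Theorem \ref{Thm3}}

Suppose first that $N_J$ is non-degenerate. Then $\hat\q=\g_\C$ by \eqref{N}. By Lemma \ref{L2}(d), the ideal $\fv=\fu\g$ lies in $\h$, so it vanishes. For a complex factor, Proposition \ref{P1} would give $\s_\C=\q_\s+\ft_\C$, and then $\s_\C=[\s_\C,\s_\C]=\q_\s$. This contradicts Lemma \ref{L2}(c).

Suppose next that $N_J$ has trivial kernel. Then $\fv\subset\h$ by Lemma \ref{L2}(a), so again $\fv=0$. For a complex factor, Lemma \ref{L4} applies with $\q_0=\q_\s$ and gives $\s\subset\h$, which is impossible.

In both cases $\g$ is the direct sum of an algebra of compact type and quaternionic factors. The identity component of the center of $\op{Aut}^0(M,J)$ is compact, by the centralizer argument in Lemma \ref{L8}. This gives the stated form of the group, and Lemma \ref{L8} with \eqref{quat} gives a transitive compact subgroup. The stabilizer of $o$ in $K\times\prod SL(n_j,\HH)$ contains the stabilizer of $e_1$ in each quaternionic factor and preserves each line $e_1\HH$. This gives the stated form of $M$.

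Let $\s=\mathfrak{sl}(n,\HH)$ be a factor. By \eqref{quat} there is a non-zero invariant vector field, so $\chi(M)=0$. Let $d$ be the complex codimension of an $\s$-orbit, so that $\dim M=4n+2d$. If $d=0$, then $\q=\q_0+\h_\C$ is a subalgebra and $N_J=0$. So $d\ge1$ and $\dim M\ge10$. Since $\s$ is an ideal, $N_J$ descends to $\g/(\h+\s)\simeq\C^d$. If $N_J$ is non-degenerate, the descended tensor is onto, which forces $d\ge3$ and $\dim M\ge14$. The examples below attain both bounds.

\subsection{The quaternionic models}

Let $\mathcal H_n=(\HH^n\setminus0)/(\xi\sim2\xi)$ be the Hopf manifold. Let $(Y,J_Y)$ be homogeneous under a compact connected group $K$. Suppose we are given a homomorphism $\varphi:K\to Sp(1)$ and a $\varphi$-equivariant map $f:Y\to\Sph^2\subset\op{Im}\HH$. On $M=\mathcal H_n\times Y$ put
$$
J(\eta,y)=(\eta f,\,J_Yy),\qquad \eta\in\HH^n,\ y\in TY .
$$
The group $SL(n,\HH)\times K$ acts transitively by $(\xi,p)\mapsto(g\,\xi\,\varphi(k)^{-1},kp)$ and preserves $J$. Computing with constant fields $\eta$, we find that $N_J$ vanishes on pairs of vectors tangent to $\mathcal H_n$, restricts to $N_{J_Y}$ on $TY$, and
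$$
N_J(y,\eta)=\eta\cdot\bigl(df(J_Yy)-df(y)f\bigr).
$$
\begin{itemize}
\item Take $Y=\Sph^2$, $f=\mathrm{id}$ and $J_Yy=-yf$. This is the twistor space of $\mathcal H_n$ with the structure on the sphere reversed, as in \cite{ES}. Here $N_J(y,\eta)=-2\eta yf$, so the kernel is trivial. The dimension is $4n+2$.
\item Take $Y=Sp(1)\times Sp(1)$ with its left-invariant nearly K\"ahler structure, whose Nijenhuis tensor is non-degenerate, and $f(a,b)=aia^{-1}$. If $df(J_Yy)=df(y)f$ for all $y$, then $f$ is pseudoholomorphic, so $df\circ N_{J_Y}=0$ and $f$ is constant. As this is false, $N_J$ is non-degenerate. The dimension is $4n+6$.
\end{itemize}
For $n=2$ the dimensions are 10 and 14. This completes the proof of Theorem \ref{Thm3}.

\section{Tamed structures and their integrability}\label{S6}

Here we prove Theorem \ref{Thm4}. Let $\omega$ be a closed 2-form with $\omega(X,JX)>0$ for $X\neq0$. We first show that $\f_1$ is Abelian. Recall that if a Lie algebra of vector fields preserves a probability measure $\mu$, then $\omega_0(X,Y)=\int\omega(X,Y)\,d\mu$ is a 2-cocycle on it.

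Let $\dim M_0=2d$. Integrating $\omega^{d+1}$ along the fibres of $\Phi\to Q/EH$ gives a closed form taming the base. Averaging it over the invariant measure, we get a real cocycle on the complex Lie algebra $\f_1/\z$ which is positive on all pairs $(X,JX)$, $X\ne0$. On a complex Levi subalgebra this cocycle is a coboundary, so it vanishes on such pairs. Hence $\f_1$ is solvable.

Therefore $F_1$ preserves a probability measure on $\Phi$, and we get a cocycle $\omega_0$ on $\f_1$. By \eqref{rho}, for $v\in\w$ the vector field of $Jv$ is $J$ times that of $v$. So $\omega_0(v,Jv)>0$ if $v\ne0$. The ideal $\fd=[\f_1,\f_1]=[\f,\op{rad}(\f)]$ is a complex subspace of $\w$, by Lemma \ref{L2}(a) applied to $F$.

Suppose $\fd\ne0$. Lie's theorem gives a non-zero $v\in\fd$ with $\rho(Y)v=\lambda(Y)v$ for all $Y\in\f$, where $\lambda(Y)\in\C$ and $\lambda(\f_0)=0$. Since $[v,Jv]=0$, the cocycle identity on $(Y,v,Jv)$ reads
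$$
2\op{Re}\lambda(Y)\,\omega_0(v,Jv)=0 .
$$
So $\op{Re}\lambda=0$, and $\lambda(JY)=i\lambda(Y)$ gives $\lambda=0$. Then $Jv$ is central in $\f_1$, while $v$ is a sum of commutators. The cocycle identity gives $\omega_0(v,Jv)=0$, a contradiction.

By Proposition \ref{P3}, a compact connected group of automorphisms is transitive on $M$. Averaging, we may assume that $\omega$ is invariant under it. A homogeneous symplectic manifold of a compact connected group is equivariantly the product of a torus and a coadjoint orbit \cite{ZB}. The isotropy contains a maximal torus of the semi-simple part. So $J$ preserves the tangent space of the torus factor and each real root plane. On a root plane $J$ is determined up to sign, and the sign is fixed by $\omega$. Thus $J$ is the product of a constant structure on the torus and the K\"ahler structure of the coadjoint orbit. Theorem \ref{Thm4} is proved.

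\section{Concluding remarks}

In dimension 6 the fibration leaves little room, and we obtain the following extension of the list of compact manifolds in \cite{AKW}.

\begin{theorem}\label{Thm5}
A compact homogeneous almost complex 6-manifold with $N_J\ne0$ has a transitive compact group of automorphisms. Up to a finite covering it is diffeomorphic to one of
\begin{gather*}
\Sph^6,\qquad \C P^3,\qquad SU(3)/\mathbb T^2,\qquad \Sph^3\times\Sph^3,\\
\Sph^1\times\Sph^5,\qquad \Sph^1\times\Sph^2\times\Sph^3,\qquad \mathbb T^3\times\Sph^3 ,
\end{gather*}
and each of these carries such a structure.
\end{theorem}

\begin{proof}
We claim that $\f_1$ is Abelian. If it is not solvable, then $\dim_\C\f_1/\z\ge3$, so $M=B$ is complex. Suppose it is solvable with $\fd=[\f_1,\f_1]\ne0$. As in Section \ref{S6}, $\fd$ is a complex subspace of $\w$.

Let $\rho$ have a non-zero weight on $\fd$. Unimodularity and \eqref{rho} show that the complex trace of $\rho|_\fd$ vanishes, so $\dim_\C\fd\ge2$. The weight vanishes on $\h+\fd$, so $\dim_\C\Phi=3$ and $\Phi=M$. By Lemma \ref{L2}(a) the kernel of $N_J$ contains $\fd$, and so $N_J=0$.

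Otherwise $\f_1$ is nilpotent, and $\ad\f_1$ commutes with $J$ by Lemma \ref{L1}. Then $[X,JX]\in\h\cap\w=0$ for $X\in\f_1$. As $\f_1$ is not Abelian, $\dim_\C\f_1/\z\ge2$. Also $\z\cap\fd$ is a non-zero complex subspace of $\w$. Hence $F_1$ is transitive on $\Phi=M$, and $N_J=0$ by \eqref{N}. This proves the claim.

By Proposition \ref{P3} a compact group is transitive. So a finite cover of $M$ is $\mathbb T^j\times K/L$, with $K$ compact semi-simple, $K/L$ simply connected and $J$ invariant under $\mathbb T^j\times K$. We now use the known list of such $K/L$ in dimensions at most 6, see \cite{GO}. If $L$ has maximal rank, then $J$ is a product structure, and it is integrable when $(K,L)$ is a symmetric pair. The remaining pairs of maximal rank give the first three manifolds. If $L$ does not have maximal rank, then $K/L$ is $\Sph^3$, $\Sph^5$, $\Sph^2\times\Sph^3$, $\Sph^3\times\Sph^3$ or $SU(3)/SO(3)$. The last is not spin$^c$, so its product with a circle is not almost complex.

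The first four manifolds carry homogeneous strictly nearly K\"ahler structures, and $\Sph^1\times\Sph^5$ is treated in \cite{AKW}. The last two are the products of $\C P^1$ and of an elliptic curve with $U(1)\times SU(2)$, on which a generic left-invariant structure is non-integrable.
\end{proof}

Theorem \ref{Thm1}, like the theorem of Tits, identifies the base and the fibre. It does not enumerate the invariant structures on a given bundle. Compactness cannot be dropped: the $G_2^*$-invariant structure on $\Sph^{2,4}$, where $G_2^*$ is the split form \cite{AKW,Kr}, violates the conclusions of Theorems \ref{Thm2} and \ref{Thm3}.

\end{document}
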